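\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pp}{\mathfrak{p}}

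\title{Loewy lengths of centers of blocks and\\ abelian subgroups of defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
Let $B$ be a $p$-block of a finite group over an algebraically closed field $F$, and let $D$ be a defect group of $B$. We prove that the Loewy length $LL(ZB)$ of the center of $B$ is at most $LL(FA)$ for some abelian subgroup $A$ of $D$. In particular $LL(ZB)\le LL(FD)$, and we show that equality holds exactly when $B$ is nilpotent and $D$ is abelian. This settles two problems of Külshammer and Sambale. We deduce the optimal bound in terms of the order and the exponent of $D$, as well as a conjecture of Otokita. If $D$ is abelian and $B$ has inertial quotient $I$, we obtain the sharp inequality $2LL(ZB)\le LL(FD)+LL(F\C_D(I))$.
\end{abstract}

\section{Introduction}

This paper compares the center of a block with the group algebra of its defect group. Throughout, $G$ is a finite group, $F$ is an algebraically closed field of characteristic $p>0$, and $B$ is a block of $FG$ with defect group $D$ of order $p^d$ and exponent $p^e$. Improving a bound of Passman~\cite{Passman}, Okuyama~\cite{Okuyama} showed that the Loewy length of the center $ZB$ is at most $|D|$. After a refinement by Otokita~\cite{Otokita1}, Külshammer and Sambale~\cite[Theorem~1]{KS} proved
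\begin{equation}\label{conj}
LL(ZB)\le LL(FD)
\end{equation}
for abelian $D$. In the introduction of \cite{KS} they suggested that \eqref{conj} holds for all blocks, and they conjectured that for abelian $D$ equality forces $B$ to be nilpotent.

For non-abelian $D$, Külshammer, Otokita and Sambale~\cite{KOS} obtained $LL(ZB)<\min\{p^{d-1},4p^{d-2}\}$ and $LL(ZB)\le d^2p^e$. Later Otokita~\cite{Otokita2} studied the bound
\begin{equation}\label{rho}
LL(ZB)\le\rho(d,e):=\lfloor d/e\rfloor(p^e-1)+p^{d-e\lfloor d/e\rfloor}\qquad(d>0)
\end{equation}
and verified it when $D$ is abelian or metacyclic, and when the hyperfocal subgroup is cyclic. He also conjectured that $LL(ZB)<\frac12(d-e)(d-e+1)p^e$ whenever $D$ is non-abelian.

We answer all of these questions affirmatively. Our main result (Theorem~\ref{main}) states that every block satisfies
\[LL(ZB)\le\lambda(D):=\max\{LL(FA):A\le D\text{ abelian}\}.\]
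For non-abelian $D$ this is strictly stronger than \eqref{conj}. If $p>2$ or $D$ is abelian, then equality holds precisely for the nilpotent blocks with abelian defect groups. For $p=2$ the bound is also attained by non-abelian defect groups whose abelian subgroups have arbitrarily large index. A consequence is
\[LL(ZB)\le r(p^e-1)+1\]
where $r$ is the $p$-rank of $D$, that is, the largest rank of an abelian subgroup.

The method of \cite{Passman,KOS} filters $ZB$ by defect groups of conjugacy classes and adds up one Loewy length for each member of a chain of subgroups. We use a different filtration, which trades the factors of a non-zero product in the radical of $ZB$ one at a time for factors $1-u$ with commuting $p$-elements $u$. Its first term is the Reynolds ideal. The idea of detecting that ideal by Brauer homomorphisms comes from \cite[Proposition~2]{KS}, which builds on \cite{Okuyama,Otokita1}.

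In the second part of the paper we use the same filtration to measure how far a non-nilpotent block with abelian defect group is from equality. If $I$ is the inertial quotient, then
\[LL(ZB)\le\frac{LL(FD)+LL(F\C_D(I))}{2}\]
(Theorem~\ref{half}). This was shown in \cite[Corollary~5]{KS} under the assumption that $I$ acts semiregularly on $[D,I]$. Only this part depends on the classification of finite simple groups, through a theorem of Kessar and Malle~\cite{KM}.

Our notation is that of \cite{KS,KOS}. For Brauer pairs and source idempotents we refer to \cite{Thevenaz}. The radical of an algebra $\Lambda$ is $J\Lambda$, and $(J\Lambda)^0=\Lambda$. The coefficient of $g\in G$ in $z\in FG$ is $z(g)$, and $X^+$ is the sum of the elements of $X\subseteq G$. For a $p$-subgroup $P\le G$, let $\Br_P:(FG)^P\to F\C_G(P)$ be the Brauer homomorphism and $\Tr_P^G$ the relative trace. The class sums with a defect group contained in $P$ span an ideal $I_{\le P}(G)$ of $ZFG$, and $ZB\subseteq I_{\le D}(G)$. The Reynolds ideal $RFG$ is the intersection of $ZFG$ with the socle of $FG$, so that $RFG\cdot JZFG=0$. It is spanned by the $p'$-section sums (see \cite{Reynolds,Kuelshammer}). In other words,
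\begin{equation}\label{rey}
RFG=\{z\in ZFG:z(g)=z(g_{p'})\text{ for all }g\in G\}.
\end{equation}
An abelian $p$-group $A$ of type $(q_1,\ldots,q_r)$ has $LL(FA)=1+\sum_j(q_j-1)$. For arbitrary $p$-groups $Q<P$ we have
\begin{equation}\label{strict}
LL(FQ)<LL(FP),
\end{equation}
because $Q^+$ spans the last non-zero power of $JFQ$ and $Q^+(1-x)\ne0$ for $x\in P\setminus Q$.

We fix a maximal $B$-Brauer pair $(D,b_D)$. For $Q\le D$ let $b_Q$ be the block of $F\C_G(Q)$ with $(Q,b_Q)\le(D,b_D)$. The inertial quotient is $I(B):=\N_G(D,b_D)/D\C_G(D)$. Suppose that $D$ is abelian. Then $Zb_D=FD1_{b_D}\cong FD$, and we define a homomorphism
\[\beta_B:ZB\to FD\qquad\text{by}\qquad\Br_D(z)1_{b_D}=\beta_B(z)1_{b_D}.\]
Its image is the fixed point algebra $FD^{I(B)}$ by \cite[Proposition~(III)1.1]{Broue}. Moreover, $B$ is nilpotent if and only if $I(B)=1$. In that case $B$ has only one simple module and $\dim ZB=|D|$ by \cite{BrouePuig}, so $\beta_B$ is an isomorphism.

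\section{Results}

For $n\ge0$ we define
\[R_n(G):=\{z\in ZFG:\Br_A(z)(JFA)^n=0\text{ for every abelian $p$-subgroup }A\le G\}\]
and $R_n(B):=R_n(G)\cap ZB$. Since the Brauer homomorphisms are multiplicative, $R_0(G)\subseteq R_1(G)\subseteq\ldots$ are ideals of $ZFG$. Taking $A=1$ shows that $R_0(G)=0$.

\begin{Lemma}\label{filt}
Let $m,n\ge0$.
\begin{enumerate}[(i)]
\item $R_1(G)=RFG$.
\item If $A\le G$ is an abelian $p$-subgroup, then $\Br_A(R_{n+m}(G))(JFA)^n\subseteq R_m(\C_G(A))$.
\item $R_{n+1}(G)\cdot JZFG\subseteq R_n(G)$.
\item If $P\le G$ is a $p$-subgroup, then $I_{\le P}(G)\subseteq R_{\lambda(P)}(G)$ and $I_{\le P}(G)(JZFG)^{\lambda(P)}=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}\hfill
\begin{enumerate}[(i)]
\item An element $z\in ZFG$ lies in $R_1(G)$ if and only if $z(ug)=z(g)$ whenever $u$ is a $p$-element commuting with $g$. Since $(ug)_{p'}=g_{p'}$, this condition follows from the one in \eqref{rey}. For the converse take $u=g_p^{-1}$.

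\item Let $z\in R_{n+m}(G)$ and $x\in(JFA)^n$. Then $w:=\Br_A(z)x$ is central in $F\C_G(A)$. Let $U$ be an abelian $p$-subgroup of $\C_G(A)$. Then $AU$ is abelian, and the Brauer homomorphism of $\C_G(A)$ with respect to $U$ maps $w$ to $\Br_{AU}(z)x$. Therefore
\[\Br_U(w)(JFU)^m\subseteq\Br_{AU}(z)(JF[AU])^{n+m}=0.\]

\item Let $z\in R_{n+1}(G)$ and $y\in JZFG$, and let $A$ be an abelian $p$-subgroup. Since $y$ is nilpotent, so is $\Br_A(y)$. By (i) and (ii),
\[\Br_A(zy)(JFA)^n=\Br_A(z)(JFA)^n\Br_A(y)\subseteq RF\C_G(A)\cdot JZF\C_G(A)=0.\]

\item Let $z\in I_{\le P}(G)$, and let $A$ be an abelian $p$-subgroup with $\Br_A(z)\ne0$. Then $A$ is conjugate to a subgroup of $P$, so $(JFA)^{\lambda(P)}=0$. This proves the inclusion, and the second claim follows from (iii).\qedhere
\end{enumerate}
\end{proof}

The case of equality in the main theorem requires an observation on abelian groups.

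\begin{Lemma}\label{auto}
Let $A\ne1$ be an abelian $p$-group and $n:=LL(FA)-1$. Let $x_1,\ldots,x_n\in JFA$ with $x_1\cdots x_n\ne0$, and suppose that $\gamma\in\Aut(A)$ fixes $x_1,\ldots,x_{n-1}$. If $p>2$ or $\gamma$ has odd order, then $\gamma=1$.
\end{Lemma}
\begin{proof}
Write $J:=JFA$ and $A=\langle a_1\rangle\times\ldots\times\langle a_r\rangle$ where $a_j$ has order $q_j$ and $q_1\ge\ldots\ge q_r>1$. The span $V$ of the elements $1-a_j$ is a complement of $J^2$ in $J$. Choose $v_k\in V$ with $v_k\equiv x_k\pmod{J^2}$. As $J^{n+1}=0$, we have $v_1\cdots v_n=x_1\cdots x_n\ne0$.

By Gaussian elimination, the span of $v_1,\ldots,v_{n-1}$ has a basis $\{w_j:j\in S\}$ where $S\subseteq\{1,\ldots,r\}$ and $w_j$ is a linear combination of $1-a_j,\ldots,1-a_r$. Then $w_j^{q_j}=0$. Some monomial of degree $n-1$ in the $w_j$ is non-zero, and so
\[n-1\le\sum_{j\in S}(q_j-1)\le n-(r-|S|)(p-1).\]
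If $|S|=r$, then $x_1,\ldots,x_{n-1}$ generate the algebra $FA$ and $\gamma=1$. Otherwise $p=2$ and $|S|=r-1$. Then $\gamma-1$ has rank at most $1$ on $J/J^2\cong F\otimes_{\mathbb F_2}A/\Phi(A)$. Hence $\gamma$ centralizes a subgroup of index $2$ in $A/\Phi(A)$. Since $\gamma$ has odd order, it acts trivially on $A/\Phi(A)$ and therefore on $A$.
\end{proof}

We come to the main theorem.

\begin{Theorem}\label{main}
Let $B$ be a block of $FG$ with defect group $D$. Then
\[LL(ZB)\le\lambda(D)=\max\{LL(FA):A\le D\text{ abelian}\}.\]
If $p>2$ or $D$ is abelian, then equality holds if and only if $B$ is nilpotent and $D$ is abelian.
\end{Theorem}
\begin{proof}
The inequality follows from Lemma~\ref{filt}(iv), since $1_B\in I_{\le D}(G)$. If $B$ is nilpotent and $D$ is abelian, then $ZB\cong FD$ and equality holds.

Now assume that $p>2$ or $D$ is abelian, and that $(JZB)^n\ne0$ where $n:=\lambda(D)-1$. We show by induction on $|G|$ that $D$ is abelian and $I(B)=1$. Let $P\le D$ be the Sylow $p$-subgroup of $\Z(G)$. The claim is clear if $P=D$. Otherwise $P$ is properly contained in an abelian subgroup of $D$, so $n\ge1$ and $(JFP)^n=0$ by \eqref{strict}. Choose $k\le n$ maximal such that $(JFP)^k(JZB)^{n-k}\ne0$. Then $k<n$, and there are $y_1,\ldots,y_n\in JZB$ with $y_1\cdots y_n\ne0$ and $y_1,\ldots,y_k\in JFP\cdot1_B$.

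The element $z:=1_By_1\cdots y_{n-1}$ does not lie in $RFG$, because $zy_n\ne0$. By \eqref{rey}, there exist a $p$-element $u\in G$ and a block $b$ of $F\C_G(u)$ such that
\begin{equation}\label{step}
\Br_{\langle u\rangle}(z)(1-u)1_b\ne0.
\end{equation}
The maximality of $k$ yields $u\notin P$, so $\C_G(u)<G$. Also, $(u,b)$ is a $B$-subsection. After conjugation we may assume that $u\in D$, that $b=b_{\langle u\rangle}$ and that $A:=\C_D(u)$ is a defect group of $b$ (see \cite[Lemma~1.34]{habil}). Then $(A,b_A)$ is a maximal $b$-Brauer pair.

The left side of \eqref{step} is a product of $n$ elements of $JZb$. Hence
\[n+1\le LL(Zb)\le\lambda(A)\le\lambda(D)=n+1.\]
By induction, $A$ is abelian and $b$ is nilpotent. Thus $LL(FA)=n+1$ and $\beta_b:Zb\to FA$ is an isomorphism. Put $x_j:=\beta_b(\Br_{\langle u\rangle}(y_j)1_b)\in JFA$. Then $x_1\cdots x_{n-1}(1-u)\ne0$ by \eqref{step}. Moreover $x_j1_{b_A}=\Br_A(y_j)1_{b_A}$. Since $y_j$ is central in $FG$, it follows that $x_j$ is fixed by $T:=\N_G(A,b_A)$.

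If $p=2$, then $A=D$ by hypothesis, and $T/\C_G(A)=I(B)$ has odd order. So in every case Lemma~\ref{auto} gives $T=\C_G(A)$. As $\N_D(A)\le T$, we get $\N_D(A)\le\C_D(u)=A$. This forces $A=D$, and then $I(B)=T/\C_G(D)=1$.
\end{proof}

The two problems from \cite{KS} are now solved.

\begin{Corollary}\label{KScor}
Let $B$ be a block of $FG$ with defect group $D$. Then $LL(ZB)\le LL(FD)$, with equality if and only if $B$ is nilpotent and $D$ is abelian.
\end{Corollary}
\begin{proof}
By \eqref{strict} we have $\lambda(D)\le LL(FD)$, with equality exactly when $D$ is abelian. Now apply Theorem~\ref{main}.
\end{proof}

The prime $2$ is a genuine exception in the second statement of Theorem~\ref{main}.

\begin{Proposition}\label{example}
Let $a\ge2$ and $n\ge1$. There exists a $2$-block $B$ with defect group $D$ such that $\Z(D)\cong C_{2^a}$, every abelian subgroup of $D$ has index at least $2^n$, and
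\[LL(ZB)=\lambda(D)=2^a+n.\]
\end{Proposition}
\begin{proof}
Let $G$ be the central product of $C=\langle c\rangle\cong C_{2^a}$ and $n$ copies of $\SL(2,3)$ in which all central involutions are identified. The Sylow $2$-subgroup $D=C*Q_8*\ldots*Q_8$ is normal and $\C_G(D)=C$. Hence $B:=FG$ is a block with defect group $D$. The commutator map turns $D/C$ into a non-degenerate symplectic space of dimension $2n$ over $\mathbb F_2$. Since $a\ge2$, every coset of $C$ in $D$ contains an involution. Therefore the maximal abelian subgroups of $D$ are isomorphic to $C_{2^a}\times C_2^n$, and $\lambda(D)=2^a+n$.

Let $K_j$ be a conjugacy class of elements of order $3$ in the $j$-th copy of $\SL(2,3)$. Then $|K_j|=4$, and $K_j^+\in JZB$ because $ZB$ is local. Since $G/C\cong A_4^n$, the product map $C\times K_1\times\ldots\times K_n\to G$ is injective. Thus
\[(1-c)^{2^a-1}K_1^+\cdots K_n^+=C^+K_1^+\cdots K_n^+\ne0\]
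and $LL(ZB)\ge2^a+n$. Theorem~\ref{main} gives equality.
\end{proof}

Next we express the main theorem in terms of numerical invariants of $D$. Parts (i) and (ii) below sharpen \cite[Theorem~6]{KOS}, and (ii) is best possible for all $p$, $d$ and $e$. Part (iii) implies the conjecture at the end of \cite{Otokita2}.

\begin{Corollary}\label{exp}
Let $B$ be a block of $FG$ with defect group $D$ of order $p^d>1$, exponent $p^e$ and $p$-rank $r$. Write $d=ke+f$ with $0\le f<e$.
\begin{enumerate}[(i)]
\item $LL(ZB)\le r(p^e-1)+1$.
\item $LL(ZB)\le\rho(d,e)=k(p^e-1)+p^f$, with equality if and only if $B$ is nilpotent and $D\cong C_{p^e}^k\times C_{p^f}$.
\item If $D$ is non-abelian, then $LL(ZB)<(d-e)p^e$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Part (i) is immediate from Theorem~\ref{main}. Consider an abelian group $A$ of order $p^c$ and type $(p^{a_1},\ldots,p^{a_s})$ with all $a_j\le e$. If $0<a_i\le a_j<e$ for some $i\ne j$, then replacing $(a_i,a_j)$ by $(a_i-1,a_j+1)$ increases $LL(FA)$. Hence $LL(FA)\le\rho(c,e)$, with equality if and only if at most one non-trivial cyclic factor has order less than $p^e$ (cf. \cite[proof of Theorem~2]{Otokita2}). Together with Corollary~\ref{KScor} this proves (ii) for abelian $D$.

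Let $D$ be non-abelian. Then $LL(ZB)\le\rho(d-1,e)<\rho(d,e)$, since $0<\rho(c+1,e)-\rho(c,e)<p^e$ for all $c\ge0$. This completes (ii). As $\rho(e,e)=p^e$, we also obtain (iii) when $d-e\ge2$. If $d-e=1$, then \cite[Proposition~7]{KOS} gives $LL(ZB)\le p^{d-2}+1<p^{d-1}$.
\end{proof}

The main theorem improves further when the characters of $B$ have small fields of values.

\begin{Proposition}\label{galois}
Let $B$ be a block of $FG$ with defect group $D$, and let $k$ be an integer of multiplicative order $m$ modulo $p$. Suppose that $\chi(g_p^kg_{p'})=\chi(g)$ for all $\chi\in\Irr(B)$ and $g\in G$. Then
\[LL(ZB)\le\frac{\lambda(D)-1}{m}+1.\]
\end{Proposition}
\begin{proof}
Every $z\in ZB$ is the reduction of a linear combination of the central idempotents attached to $\Irr(B)$. Hence $z(g_p^kg_{p'})=z(g)$ for $g\in G$. By Lemma~\ref{filt}, the factors of the chain $0=R_0(B)\subseteq\ldots\subseteq R_{\lambda(D)}(B)=ZB$ are annihilated by $JZB$. So it suffices to show that $R_{n+1}(B)=R_n(B)$ whenever $m\nmid n$.

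Let $z\in R_{n+1}(B)$, let $A$ be an abelian $p$-subgroup and let $u_1,\ldots,u_n\in A$. Put $x:=\prod_j(1-u_j)$ and $x':=\prod_j(1-u_j^k)$. Then $w:=\Br_A(z)x$ lies in $RF\C_G(A)$. Since $x'\equiv k^nx\pmod{(JFA)^{n+1}}$, we have $\Br_A(z)x'=k^nw$. For a $p'$-element $s\in\C_G(A)$ it follows that
\[w(s)=\sum_{u\in A}x(u)z(u^{-1}s)=\sum_{u\in A}x(u)z(u^{-k}s)=k^nw(s).\]
If $m\nmid n$, then $w(s)=0$ for all such $s$, and $w=0$ by \eqref{rey}. Thus $z\in R_n(B)$.
\end{proof}

For instance, if all characters of $B$ are $p$-rational and $D$ has exponent $p$ and $p$-rank $r$, then $LL(ZB)\le r+1$. Equality holds for the $r$-th direct power of the Frobenius group $C_p\rtimes C_{p-1}$.

We turn to abelian defect groups. Our goal is to show that suitable elements of $JZB$ lower the filtration by several steps at once. First we find generators of $R_m(B)$. The argument adapts a standard one from the theory of lower defect groups (cf. \cite{Broue} and the proof of \cite[Lemma~1]{KOS}).

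\begin{Lemma}\label{span}
Let $B$ be a block of $FG$ with abelian defect groups, and let $m\ge1$. Then $R_m(B)$ is spanned by the elements $1_B\Tr_Q^G(fs)$ where $Q\le G$ is an abelian $p$-subgroup, $s\in\C_G(Q)$ is a $p'$-element and $f\in FQ$ satisfies $f(JFQ)^m=0$.
\end{Lemma}
\begin{proof}
Let $M$ be the span of these elements. For $p$-subgroups $A,Q\le G$ and $a\in F\C_G(Q)$, the Mackey formula gives
\begin{equation}\label{mackey}
\Br_A(\Tr_Q^G(a))=\sum_{\substack{gQ\in G/Q\\ A\le gQg^{-1}}}gag^{-1}.
\end{equation}
This shows that $M\subseteq R_m(B)$.

Suppose that $z\in R_m(B)\setminus M$. Among the Brauer pairs $(Q,b)$ with $\Br_Q(z)1_b\ne0$ consider those with $|Q|$ as large as possible. We choose $z$ such that this order is minimal and, subject to that, the number of such pairs is minimal. Fix one of these pairs $(Q,b)$. It is a $B$-Brauer pair. Since the defect groups of $B$ are abelian, $Q\le C:=\C_G(Q)$ and $t:=|\N_G(Q,b):C|$ is prime to $p$.

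Let $z_0:=\Br_Q(z)1_b\in ZFC$. By the maximality of $|Q|$, we have $\Br_P(z_0)=0$ for every $p$-subgroup $P$ with $Q<P\le C$. So if $z_0(g)\ne0$, then $Q$ is the Sylow $p$-subgroup of $\C_C(g)$, and $g_p\in Q$. It follows that
\[z_0=\sum_sf_s\Tr_Q^C(s)\qquad(f_s\in FQ)\]
where $s$ runs through representatives of the $p$-regular classes of $C$ with defect group $Q$. The elements $\Tr_Q^C(s)$ are non-zero multiples of the corresponding class sums, so they are linearly independent over $FQ$. From $z_0(JFQ)^m=0$ we deduce $f_s(JFQ)^m=0$ for all $s$. Hence $z':=1_B\sum_s\Tr_Q^G(f_ss)$ lies in $M$.

By \eqref{mackey}, $\Br_P(z')=0$ unless $P$ is conjugate to a subgroup of $Q$, and
\[\Br_Q(z')=\Br_Q(1_B)\Tr_C^{\N_G(Q)}(z_0)=t\Br_Q(z)\sum_{b'}1_{b'}\]
where $b'$ runs through the $\N_G(Q)$-conjugates of $b$. Passing from $z$ to $z-t^{-1}z'\in R_m(B)\setminus M$ therefore removes the conjugates of $(Q,b)$ and creates no new pair $(P,b'')$ with $|P|\ge|Q|$. This contradicts the choice of $z$.
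\end{proof}

These generators will be compared with induced characters. Let $\OO$ be the ring of Witt vectors over $F$ and $\KK$ its field of fractions. Thus $\OO/p\OO=F$, and $\OO$ contains all roots of unity of $p'$-order. Characters take their values in a field $\KK(\xi)$ where $\xi$ is a root of unity of sufficiently large $p$-power order. For an intermediate field $L$ we write $\OO_L$ for its valuation ring and $\pp_L$ for the maximal ideal. Let $\zeta$ be a primitive $p$-th root of unity and $\pi:=\zeta-1$. Put $E:=\KK(\zeta)$ if $p>2$ and $E:=\KK(\sqrt{-1})$ if $p=2$. Then $p\OO_E=\pp_E^{\max\{2,p-1\}}$.

We need two facts about field traces. If $L\supsetneq E$, then $\OO_L$ is spanned over $\OO$ by roots of unity of $p$-power order, and those outside $E$ have trace $0$ over $E$. Hence
\begin{equation}\label{tr1}
\tr_{L/E}(\OO_L)\subseteq p\OO_E\qquad(L\supsetneq E).
\end{equation}
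For $p=2$ we have moreover
\begin{equation}\label{tr2}
\tr_{L/\KK}(\pp_L^2)\subseteq4\OO\quad\text{for all }L,\qquad\tr_{L/\KK}(\pp_L)\subseteq4\OO\quad\text{for }L\notin\{\KK,E\}.
\end{equation}
This is clear for $L\in\{\KK,E\}$. Any other $L$ contains one of the two fields $L_0=\KK(\sqrt{\pm2})$. Then $\tr_{L/L_0}(\pp_L)$ lies in $\pp_{L_0}=2\OO+\sqrt{\pm2}\,\OO$, whose trace over $\KK$ is $4\OO$.

\begin{Lemma}\label{lift}
Let $B$ be a block of $FG$ with abelian defect group $D$, and let $1\le m\le\max\{2,p-1\}$. Suppose that $y\in ZB$ satisfies $\beta_B(y)\in(JFD)^m$. Then $y$ has a lift $\hat y\in Z\OO G$ such that
\[\psi(\hat yg)\in\pi^m\OO[\zeta]\]
for all $g\in G$ and all characters $\psi$ of $G$ with values in $\KK(\zeta)$.
\end{Lemma}
\begin{proof}
If $D=1$, then $y=0$. So let $D\ne1$. Let $\hat B$ be the block of $\OO G$ lifting $B$, and let $\hat y\in Z\hat B$ be any lift of $y$. Since $y\in JZB$, the central character $\omega_\chi$ of $\chi\in\Irr(B)$ satisfies $\omega_\chi(\hat y)\in\pp_{\KK(\chi)}$. This settles the case $m=1$, and we assume $m\ge2$.

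Let $i\in\hat B^D$ be a source idempotent with $\Br_D(i)\in b_D$, and put $S:=i\hat Bi$. Here the Brauer homomorphism includes reduction modulo $p$. Recall that $\Br_U(i)\in b_U$ for all $U\le D$ (see \cite[\S40]{Thevenaz}). Lift $\beta_B(y)$ to an element $x$ in the $m$-th power of the augmentation ideal of $\OO D$. Then $\Br_D(\hat yi-xi)=0$. Since $D\ne1$, the multiples of $p$ in $S^D$ are relative traces from proper subgroups. So we can write $\hat yi=xi+\sum_U\Tr_U^D(a_U)$ where $U$ runs through the maximal subgroups of $D$ and $a_U\in S^U$. For $\chi\in\Irr(B)$ we obtain
\begin{equation}\label{omega}
\omega_\chi(\hat y)\chi(i)=\chi(xi)+p\sum_U\chi(a_U).
\end{equation}

We claim that the integer $\chi(i)$ is prime to $p$. From $1_{\hat B}\in\Tr_D^G(\hat B^Di\hat B^D)$ we get $\chi(1)=|G:D|\chi(a)$ for some $a\in S^D$. By Kessar and Malle~\cite{KM}, all irreducible characters in a block with abelian defect groups have height $0$. Hence $\chi(a)$ is a unit. As $S^D$ is local with residue field $F$, the value $\chi(a)$ is congruent to a multiple of $\chi(i)$ modulo $\pp_{\KK(\chi)}$. The claim follows.

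Suppose that $\chi$ has values in $E$. Then $u\mapsto\chi(ui)$ is a character of $D$ with values in $E$. Grouping its constituents into Galois orbits, we see that $\chi(xi)$ is a sum of terms $\tr_{E(\mu)/E}(\mu(x))$ with $\mu\in\Irr(D)$. Each term lies in $\pp_E^m$: this follows from the choice of $x$ if $E(\mu)=E$, and from \eqref{tr1} otherwise. Now \eqref{omega} gives
\begin{equation}\label{val}
\omega_\chi(\hat y)\in\pp_E^m\qquad\text{for all }\chi\in\Irr(B)\text{ with values in }E.
\end{equation}
Let $p>2$. Then $\psi(\hat yg)$ is a sum of terms $\tr_{E(\chi)/E}(\omega_\chi(\hat y)\chi(g))$ with $\chi\in\Irr(B)$. By \eqref{tr1} and \eqref{val}, all of them lie in $\pp_E^m=\pi^m\OO[\zeta]$, as required.

It remains to treat $p=m=2$. Let $\chi\in\Irr(B)$ have values in $\KK$. Then $\chi(xi)$ is a sum of terms $\tr_{\KK(\mu)/\KK}(\mu(x))$, so $\chi(xi)\in4\OO$ by \eqref{tr2}. Let $U<D$ be maximal. The block $b_U$ has defect group $D$ and inertial quotient $\C_{I(B)}(U)$. This group has odd order and centralizes $U$ and $D/U$, so it is trivial. Thus $b_U$ has a unique simple module. Let $\tau:b_U\to F$ be its trace function, and let $n_\chi$ be its multiplicity in the reduction of $\chi_{\C_G(U)}$. For $a\in S^U$, the non-trivial $U$-orbits on $G$ contribute multiples of $2$ to $\chi(a)$, and $\Br_U(a)\in b_U$. Hence $\chi(a)$ reduces to $n_\chi\tau(\Br_U(a))$ modulo $2$. In particular $\chi(a_U)/\chi(i)$ reduces to $\tau(\Br_U(a_U))/\tau(\Br_U(i))$, which does not depend on $\chi$.

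By \eqref{omega} there is now an $\alpha\in\OO$ such that $\omega_\chi(\hat y)\equiv2\alpha\pmod4$ for all $\chi\in\Irr(B)$ with values in $\KK$. We replace $\hat y$ by $\hat y-2\alpha1_{\hat B}$, which preserves \eqref{val}. Then $\omega_\chi(\hat y)\in\pp_{\KK(\chi)}^2$ whenever $\KK(\chi)\in\{\KK,E\}$. Finally, $\psi(\hat yg)$ is a sum of terms $\tr_{\KK(\chi)/\KK}(\omega_\chi(\hat y)\chi(g))$ with $\chi\in\Irr(B)$, and these lie in $4\OO$ by \eqref{tr2}.
\end{proof}

\begin{Lemma}\label{drop}
In the situation of Lemma~\ref{lift} we have $yR_{n+m}(B)\subseteq R_n(B)$ for all $n\ge0$.
\end{Lemma}
\begin{proof}
We first show that $yR_m(B)=0$. Let $Q$ and $s$ be as in Lemma~\ref{span}, and let $\hat y$ be as in Lemma~\ref{lift}. For a character $\psi$ of a subgroup $H\le G$ put $\psi^*:=\sum_{h\in H}\psi(h^{-1})h$. Let $\ell:Q\to\mathbb F_p$ be a homomorphism, and define $\mu\in\Irr(Q)$ by $\mu(u):=\zeta^{-\ell(u)}$. For $\theta\in\Irr(\langle s\rangle)$, the character $\psi:=(\mu\times\theta)^G$ has values in $\KK(\zeta)$, and
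\[|\langle s\rangle|\,\psi^*=\Tr_Q^G(\mu^*\theta^*).\]
The coefficient of $g^{-1}$ in $\hat y\psi^*$ is $\psi(\hat yg)$. Since $s$ is an $\OO$-linear combination of the elements $\theta^*$, Lemma~\ref{lift} yields
\begin{equation}\label{cong}
\hat y\Tr_Q^G(\mu^*s)\equiv0\pmod{\pi^m}.
\end{equation}
Regarding $\ell(u)$ as an integer between $0$ and $p-1$, we have
\[\mu^*=\sum_{j=0}^{p-1}\pi^jf_j\qquad\text{where}\qquad f_j:=\sum_{u\in Q}\binom{\ell(u)}{j}u.\]
If $m\le p-1$, then $\OO[\zeta]/(\pi^m)$ is an $F$-algebra with basis $1,\pi,\ldots,\pi^{m-1}$. So \eqref{cong} gives $y\Tr_Q^G(f_js)=0$ in $FG$ for $j<m$. If $p=m=2$, the same conclusion follows by applying \eqref{cong} to $\mu$ and to the trivial character $1_Q$, since $f_0=1_Q^*$ and $2f_1=1_Q^*-\mu^*$.

View the elements of $FQ$ as functions $Q\to F$. Then $f_0,\ldots,f_{m-1}$ span the same space as $1,\ell,\ldots,\ell^{m-1}$. Since $m\le p$, polarization shows that these functions span, as $\ell$ varies, all polynomial functions of degree less than $m$ on $Q/\Phi(Q)\cong\mathbb F_p^r$. The latter space is annihilated by $(JFQ)^m$ and has dimension $\binom{r+m-1}{r}=\dim FQ/(JFQ)^m$. Hence it is the full annihilator of $(JFQ)^m$. Now Lemma~\ref{span} implies $yR_m(B)=0$.

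For the general case let $z\in R_{n+m}(B)$. Every $B$-Brauer pair is conjugate to one contained in $(D,b_D)$. So it suffices to show that $\Br_A(yz)x1_b=0$ for $A\le D$, $b:=b_A$ and $x\in(JFA)^n$. By Lemma~\ref{filt}(ii), $\Br_A(z)x1_b\in R_m(b)$. Moreover, $(D,b_D)$ is a maximal $b$-Brauer pair and $\beta_b(\Br_A(y)1_b)=\beta_B(y)\in(JFD)^m$. The first part of the proof, applied to $b$, gives the claim.
\end{proof}

We can now remove the hypothesis of semiregularity from the bound in \cite[Corollary~5]{KS}.

\begin{Theorem}\label{half}
Let $B$ be a block of $FG$ with abelian defect group $D$ and inertial quotient $I$. Put $P:=[D,I]$, and let $1\le m\le\max\{2,p-1\}$ be such that $J(FP^I)\subseteq(JFP)^m$. Then
\[LL(ZB)\le LL(F\C_D(I))+\frac{LL(FP)-1}{m}.\]
The value $m=2$ is always admissible, and therefore
\[LL(ZB)\le\frac{LL(FD)+LL(F\C_D(I))}{2}.\]
\end{Theorem}
\begin{proof}
Let $Q:=\C_D(I)$, so that $D=Q\times P$. By \cite[Theorem~2]{Watanabe} and \cite[Theorem~7]{KOW} we have $ZB\cong FQ\otimes Z\overline b$ where $\overline b$ is the block of $F[\C_G(Q)/Q]$ dominated by $b_Q$ (see the proof of \cite[Corollary~5]{KS}). The block $\overline b$ has defect group $D/Q\cong P$ and inertial quotient $I$. Since $LL(ZB)=LL(FQ)+LL(Z\overline b)-1$, we may assume for the first claim that $D=P$.

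Then $\beta_B(JZB)\subseteq J(FD^I)\subseteq(JFD)^m$. Put $k:=\lceil LL(FD)/m\rceil$. By Lemma~\ref{filt}(iv) we have $ZB=R_{km}(B)$, and Lemma~\ref{drop} gives $(JZB)^k=0$. Hence $LL(ZB)\le k\le(LL(FD)-1)/m+1$.

For the second claim note that $I$ is a $p'$-group with $\C_P(I)=1$. It therefore has no non-zero fixed points on $JFP/(JFP)^2\cong F\otimes_{\mathbb F_p}P/\Phi(P)$, and $J(FP^I)\subseteq(JFP)^2$ (cf. \cite[Lemma~4]{KS}). It remains to use $LL(FD)=LL(FQ)+LL(FP)-1$.
\end{proof}

The second bound in Theorem~\ref{half} is attained whenever $|I|=2$ (see the remark after \cite[Corollary~5]{KS}). For cyclic $D$ one may take $m=|I|$, and the first bound becomes the exact value $(|D|-1)/|I|+1$ from \cite[Corollary~2.8]{KKS}. We leave open whether $2LL(ZB)\le LL(FD)+LL(F\C_{\Z(D)}(I(B)))$ holds for non-abelian defect groups as well.

\end{document}
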